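\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Dead}{\mathsf{Dead}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\mk}{\mathrm{mk}}
\newcommand{\f}{\mathsf f}
\newcommand{\eps}{\varepsilon}

\title{Language Preservation in Parametric Timed Automata:\\ Two Clocks and One Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a parametric timed automaton (PTA) and a valuation of its parameters, the language- and trace-preservation problems ask for a second valuation with the same untimed words, respectively traces. Andr\'e, Lime and Markey proved them undecidable, with four parametric clocks for words and unboundedly many clocks for traces. We show that both are undecidable with one parameter and two clocks, only one of which is parametric. This holds even for L-PTA and for U-PTA, where decidability was open. The result is optimal, since all preservation problems are decidable with one clock. For general PTA, the same resources make the robust versions $\Sigma^0_2$-complete. For L-PTA and U-PTA, the robust versions are decidable with one parameter and any number of clocks, and undecidable with two parameters.
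\end{abstract}

\section{Introduction}

\paragraph{Timed Automata.}
A timed automaton~\cite{AD94} is a finite automaton whose transitions are constrained by clocks. The constants in these constraints are often design choices. Having validated one choice, a designer may want another that leaves the possible sequences of actions unchanged. This question underlies the inverse method~\cite{ACEF09}. The case where all guards are enlarged by the same small amount has been studied as a form of robustness~\cite{San11}.

\paragraph{Parametric Timed Automata.}
In a parametric timed automaton (PTA)~\cite{AHV93}, some constants are replaced by parameters. For integer parameters, the limits of reachability analysis are well understood. Reachability is decidable with one parametric clock, and undecidable with three parametric clocks and one parameter~\cite{AHV93,BBLS15}. Over discrete time, it is decidable with two parametric clocks and one parameter~\cite{BO17,GH21}. Tan and Wang~\cite{TW26} recently proved it undecidable with two parametric clocks and two parameters. It is decidable for L/U-PTA, where each parameter is used only as a lower bound or only as an upper bound~\cite{HRSV02,BlT09}.

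Preservation problems were studied by Andr\'e, Lime and Markey~\cite{ALM20}. Their main theorem states that language preservation is undecidable with one parameter, and its proof uses four parametric clocks. They extend it to traces, to robust variants, and to L/U-PTA having parameters of both kinds. Andr\'e and Lin~\cite{AL18} extend it to parametric event-recording automata. The decidable cases in~\cite{ALM20} are deterministic one-clock PTA, and deterministic L-PTA and U-PTA with one integer parameter. The following questions are left open there.
\begin{itemize}
\item Do three parametric clocks suffice for undecidability with integer parameters?
\item Is trace preservation undecidable with boundedly many clocks and no diagonal constraints?
\item What happens with one parametric clock and additional non-parametric clocks?
\item What is the status of the preservation problems for general L-PTA and U-PTA?
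\end{itemize}

\paragraph{Our Contributions.}
Our main result (Theorem~\ref{thm:main}) is that language and trace preservation are undecidable for U-PTA, and for L-PTA, with \emph{one parameter, one parametric clock and one non-parametric clock}. No clock can be spared: with one clock all preservation problems are decidable, without any determinism assumption (Theorem~\ref{thm:oneclock}). Over the integers, reachability is decidable for the class in Theorem~\ref{thm:main}, so the theorem cannot be obtained by a reduction from reachability in that class.

We then determine the status of the variants. For general PTA, two clocks and one parameter also give undecidability for the robust problems, for prefix-closed languages, and over bounded time (Theorem~\ref{thm:robust}). Two clocks suffice for deterministic PTA too, with more parameters (Theorem~\ref{thm:det}). For L-PTA and U-PTA, the robust problems and the prefix-closed problems are undecidable with two rational parameters (Theorem~\ref{thm:twopar}) but decidable with one (Theorem~\ref{thm:onepar}). The prefix-closed problems are also decidable with any number of integer parameters (Theorem~\ref{thm:integer}).

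In our main reduction the word describes a computation, and the automaton only looks for an error in it. This is the classical approach to universality problems~\cite{MS72,AD94}, and it was applied to parametrized universality of one-counter nets in~\cite{ABHT20}. Undecidability with one parametric clock is known for model checking against timed logics~\cite{BR07,Qua14}, and deadlocks are known to cause undecidability in L/U-PTA~\cite{AL17}. Our decision procedures for L-PTA and U-PTA rest on Colcombet's cost monadic logic~\cite{Col13}. A boundedness problem of this kind was used earlier to decide whether a timed automaton can be sampled~\cite{AKY10}.

\paragraph{Outline.}
Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:undec} gives the two-clock undecidability results. Section~\ref{sec:sub} treats one-clock PTA and the remaining problems for L-PTA and U-PTA. Section~\ref{sec:concl} summarizes the classification.

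\section{Definitions}\label{sec:def}

\subsection{Syntax of Parametric Timed Automata}

Let $X$ be a finite set of clocks and $P$ a finite set of parameters. A \emph{constraint} is a conjunction of atoms $z\bowtie c$ and $z\bowtie p+c$, where $z\in X\cup\{0\}$, $p\in P$, $c\in\mathbb Z$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. The choice $z=0$ gives constraints on a parameter alone. We abbreviate $x=c\wedge y=c$ as $x=y=c$. There are no diagonal constraints.

\begin{definition}
A \emph{PTA} consists of finite sets of actions, locations, clocks and parameters, an initial location, a constraint $I(\ell)$ for each location $\ell$ (its invariant), and finitely many edges. An edge has a source, a constraint (its guard), an action, a set of clocks to reset, and a target.
\end{definition}

A clock is \emph{parametric} if some atom compares it with a parameter. A PTA is a \emph{U-PTA} if all atoms containing a parameter use $<$ or $\le$, and an \emph{L-PTA} if they all use $>$ or $\ge$. As in~\cite{ALM20}, a PTA is \emph{deterministic} if it has at most one edge for each source and action. We call it \emph{transparent} if edges with the same source and action have the same target.

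\subsection{Semantics of Parametric Timed Automata}

Parameters and delays are nonnegative. We consider three \emph{settings}: dense time with rational parameters, dense time with integer parameters, and discrete time with integer parameters.

Fix a parameter valuation $v$. A configuration is a pair $(\ell,\nu)$, where the clock valuation $\nu$ satisfies $I(\ell)$. A transition consists of a delay $d$ and an edge from $\ell$ such that $\nu+d$ satisfies $I(\ell)$ and the guard. It performs the resets and must lead to a configuration. Runs start in the initial location with all clocks at zero. A \emph{deadlock} is a configuration without transitions. A run is \emph{maximal} if it is infinite or ends in a deadlock.

The word of a run is its sequence of actions. Its trace also records the locations visited. We write $\Lang_v$ for the set of words of maximal runs, which is the untimed language of~\cite{ALM20}. We write $\Fin_v$ for the set of words of all finite runs, and $\Dead_v$ for the set of words of runs ending in a deadlock.

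\subsection{Problems}

\begin{definition}
Given a PTA and a reference valuation $v$, a valuation $v'$ is \emph{preserving} if $\Lang_{v'}=\Lang_v$.
\begin{itemize}
\item The \emph{language-preservation problem} asks whether some $v'\ne v$ is preserving.
\item The \emph{robust} version, considered for rational parameters, asks for some $v'\neq v$ such that all rational valuations on the segment from $v$ to $v'$ are preserving.
\end{itemize}
The \emph{trace} versions use traces instead of words. The \emph{finite-run} versions use $\Fin$ instead of $\Lang$; this is the prefix-closed variant of~\cite{ALM20}.
\end{definition}

To \emph{add escapes} to a PTA is to add a fresh location, and an unguarded edge to it from every location, including itself. All these edges carry one fresh action. This operation preserves determinism, transparency, and being an L-PTA or a U-PTA.

\begin{lemma}\label{lem:basic}
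\begin{enumerate}
\item The languages $\Fin_v$ and $\Dead_v$ are effectively regular. Moreover, $\Lang_v=\Lang_{v'}$ if and only if $\Fin_v=\Fin_{v'}$ and $\Dead_v=\Dead_{v'}$.
\item Each trace problem reduces to the corresponding language problem by relabelling edges. For transparent PTA the two problems coincide.
\item All non-robust problems are in $\Sigma^0_1$, and all robust problems are in $\Sigma^0_2$.
\item After adding escapes, a valuation is preserving, for maximal runs or for finite runs, if and only if it was preserving for finite runs before.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The region automaton~\cite{AD94} is finite and is bisimilar to the timed automaton once delays are hidden. This gives regularity. By K\"onig's lemma, it also shows that an infinite word is in $\Lang_v$ exactly when all its prefixes are in $\Fin_v$. Conversely, $\Dead_v$ is the set of finite words of $\Lang_v$, and $\Fin_v$ is the set of finite prefixes of words of $\Lang_v$.

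(2) Label each edge by its source, action and target. In a transparent PTA, the word of a run determines its trace independently of the valuation.

(3) By (1) and (2), it is decidable whether a given valuation is preserving.

(4) With escapes labelled $\$$, there are no deadlocks, and $\Fin_v$ becomes $\Fin_v\cdot\$^*$.
\end{proof}

\section{Undecidability of the Preservation Problems with Two Clocks}\label{sec:undec}

\subsection{A Shift Problem for Regular Languages}

Let $\B=\{0,1\}^2$, and number the positions of words from $0$. A word $w\in\B^+$ encodes two sets of positions: $S(w)$, where the first component is $1$, and $T(w)$, where the second component is $1$. An integer $n\ge1$ \emph{fits} $w$ if
\[ S(w)+n\subseteq T(w). \]
For $R\subseteq\B^+$, let $Z(R)$ be the set of positive integers that fit no word of $R$. We call $R$ \emph{proper} if it is regular, nonempty and closed under appending $(0,0)$, and if for every $w\in R$ we have $0\in S(w)$, $0\notin T(w)$, and no three consecutive integers lie in $T(w)$.

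\begin{lemma}\label{lem:shift}
Given a proper language $R$, it is $\Sigma^0_1$-hard to decide whether $Z(R)$ is nonempty, and $\Sigma^0_2$-hard to decide whether $Z(R)$ is cofinite.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be a linear bounded automaton with input alphabet $\{1\}$. Write its configurations on input $1^m$, for $m\ge1$, as words of length $m$. With the usual encoding, the initial configurations and the accepting configurations form regular languages. The relation $C\vdash D$, meaning that $D$ equals $C$ or follows from it in one step, is recognized by a finite automaton reading $C$ and $D$ in parallel.

Using three fresh symbols, consider all pairs of words
\[
U={\triangleright}\,D_0\,\#\,D_1\,\#\cdots\#\,D_{k-1}\,{\triangleleft},\qquad
V=C_0\,{\triangleright}\,C_1\,\#\cdots\#\,C_k\,{\triangleleft}\qquad(k\ge1)
\]
such that $C_0$ is initial, $C_k$ is accepting, and $C_i\vdash D_i$ for all $i<k$. Each $D_i$ starts exactly one position later than $C_i$, so a finite automaton reading $U$ and $V$ in parallel recognizes these pairs. The symbols $\triangleright$ and $\triangleleft$ occur once in each word. Hence $U$ occurs in $V$ at position $m$ if and only if $m=|C_0|$ and $D_i=C_{i+1}$ for all $i<k$. Such a pair exists if and only if $m\geq 1$ and $\mathcal M$ accepts $1^m$.

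Identify the symbols with $1,\dots,h$ and put $K=2h+3$. For a word $W=W_0W_1\cdots$ let
\[ \code(W)=\bigcup_{i<|W|}\bigl(Ki+\{0,\,1,\,2W_i+1\}\bigr). \]
The only pairs of consecutive integers in this set are the pairs $\{Ki,Ki+1\}$. Since $0,1\in\code(U)$, an integer $t$ satisfies $\code(U)+t\subseteq\code(V)$ exactly when $t=Km$ and $U$ occurs in $V$ at position $m$.

Let $R$ consist of all words $w$ for which $(S(w),T(w))$ is one of
\[
\bigl(\code(U),\ (\code(V)+r)\setminus\{0\}\bigr)\quad(0\le r<K),
\qquad\quad \bigl(\{0\},\{n\}\bigr)\quad(1\le n<K),
\]
with $(U,V)$ as above. A finite automaton can guess $r$ and decode $U$ and $V$ with bounded delay, so $R$ is effectively regular. It is proper. Removing $0$ from the second set does not affect which $n\ge1$ fit, so
\[ Z(R)=\{n\ge K:\ \mathcal M\text{ rejects }1^{\lfloor n/K\rfloor}\}. \]

It remains to choose $\mathcal M$, given a Turing machine. If $\mathcal M$ accepts $1^m$ when the machine has not halted on the empty input within $m$ steps, then $Z(R)\neq\emptyset$ if and only if the machine halts. Alternatively, let $\mathcal M$ accept $1^m$ when the machine halts on some unary input of length $j\le m$ in exactly $m-j$ steps. Then $Z(R)$ is cofinite if and only if the machine halts on finitely many unary inputs, which is a $\Sigma^0_2$-complete property.
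\end{proof}

\subsection{Undecidability of the Language- and Trace-Preservation Problems}

\begin{theorem}\label{thm:main}
The language- and trace-preservation problems are $\Sigma^0_1$-complete, hence undecidable, for U-PTA with one parameter and two clocks, only one of which is parametric. The same holds for L-PTA. Both statements hold in all three settings.
\end{theorem}

\begin{proof}
Membership is given by Lemma~\ref{lem:basic}. For hardness, fix a proper language $R$. We build a transparent PTA which, while reading $w$, measures the distance from an element of $S(w)$ to a position outside $T(w)$. It then compares this distance with the parameter.

\smallskip\noindent\emph{The alphabet.}
Let $\Delta=\{(d,O): 1\le d\le3,\ O\subseteq\{1,\dots,d\}\}$. Let the morphism $\beta$ send $(d,O)$ to the word of $\B^d$ whose second components form $01^{d-1}$, and whose first component is $1$ exactly at the positions $d-o$ with $o\in O$. Since $R$ is proper, each of its words is $\beta(u)$ for a unique $u\in\Delta^+$. The language $R'=\beta^{-1}(R)$ is regular.

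For $u=(d_1,O_1)\cdots(d_k,O_k)$ and $w=\beta(u)$, put $e_j=d_1+\dots+d_j$. Then
\[
\{e_0,\dots,e_k\}=\{0,\dots,|w|\}\setminus T(w),\qquad
O_j=\{e_j-s: s\in S(w),\ e_{j-1}\le s<e_j\}.
\]

\noindent\emph{The automaton.}
The clocks are $x$ and $y$, and there are no invariants. The locations are the states of a complete deterministic finite automaton for $R'$, with the same initial state, and two more locations $\ell_{\rm test}$ and $\ell_{\rm end}$. Each transition labelled $(d,O)$ is replaced by the following parallel edges, all with that label.
\begin{center}
\begin{tabular}{lll}
\toprule
edge & guard & reset\\
\midrule
wait & $x=y=0$ & \\
start (one for each $o\in O$) & $x=y=3+o$ & $y$\\
count & $x>3\wedge y=d$ & $y$\\
stop & $y=7$ & \\
\bottomrule
\end{tabular}
\end{center}
The remaining edges carry a fresh action $\f$. The location $\ell_{\rm end}$ has an unguarded loop. Edges (a)--(c) below go from every accepting state to $\ell_{\rm test}$, and edges (d) and (e) go from $\ell_{\rm test}$ to $\ell_{\rm end}$.
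\begin{center}
\begin{tabular}{lll}
\toprule
 & U-PTA & L-PTA\\
\midrule
(a) & $x=y=0$ & $x=y=0$\\
(b) & $y=7\wedge x\le p$ & $y=7\wedge x\ge p$\\
(c) & $y=1\wedge 4<x\le p-6$, reset $x$ & $y=0\wedge x>3$\\
\midrule
(d) & $x=y=0$ & $x=y=0$\\
(e) & $y=7\wedge 7\le x<p$ & $y=7\wedge x>p$\\
\bottomrule
\end{tabular}
\end{center}
Both automata are transparent, and only $x$ is parametric. Outside the final loop every guard forces an integer delay, so the choice of time domain plays no role.

\smallskip\noindent\emph{Reachable valuations.}
After the first $j\ge1$ letters of $u$, the reachable values of $(x,y)$ are exactly
\begin{itemize}
\item $(0,0)$ and $(7,7)$;
\item the \emph{running} values $(3+e_j-s,\,0)$, for $s\in S(w)$ with $s<e_j$;
\item the \emph{stopped} values $(10+e_i-s,\,7)$, for $s\in S(w)$ and $i<j$ with $s<e_i$.
\end{itemize}
This follows by induction on $j$. From $(0,0)$ one can wait, start or stop, but not count, because $d\le3$. From a running value one can only count, which adds $d$ to $x$, or stop, which adds $7$ to both clocks. When $y=7$, only the stop edge is available, and it changes nothing.

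\smallskip\noindent\emph{The language.}
The wait edges, edges (a) and (d), and the final loop show that $\Fin_p=\Delta^*\cup R'\f^+$ for every $p$. A stop edge can always be taken from a state of the finite automaton. So deadlocks occur only in $\ell_{\rm test}$, and $\Dead_p\subseteq R'\f$.

Let $u\in R'$ and $w=\beta(u)$. We examine the three ways of entering $\ell_{\rm test}$.
\begin{itemize}
\item After (a), edge (d) is enabled.
\item When $y=7$, the possible values of $x$ are $7$ and the numbers $10+e_i-s$ with $s\in S(w)$, $i\le k$ and $s<e_i$. In both automata, (b) can be taken and leads to a deadlock exactly when this value equals $p$.
\item Edge (c) can only be taken from a running value $(3+a,0)$, where $a=|w|-s$ for some $s\in S(w)$. In the U-PTA, it can be taken exactly when $a\le p-10$. It leads to $(0,1)$, which is a deadlock because $x=6$ when $y=7$. In the L-PTA, it can always be taken, and it leads to a deadlock exactly when $10+a\le p$.
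\end{itemize}
Put $t=p-10$. In both automata, $u\f\in\Dead_p$ if and only if $p=7$ or
\begin{equation}\label{eq:caught}
\text{there is } s\in S(w)\text{ such that }\ t\ge|w|-s\ \text{ or }\ t=e_i-s>0\text{ for some }i\le k.
\end{equation}

Take $p=7$ as the reference valuation, so that $\Dead_7=R'\f$. By Lemma~\ref{lem:basic}, a value $p\ne7$ is preserving exactly when \eqref{eq:caught} holds for all $w\in R$. If $t$ is not a positive integer, then \eqref{eq:caught} fails for any word of $R$ padded with enough letters $(0,0)$. If $t$ is a positive integer, then \eqref{eq:caught} says that $s+t\notin T(w)$ for some $s\in S(w)$, that is, $t$ does not fit $w$.

The set of preserving values is therefore $\{7\}\cup(10+Z(R))$. Lemma~\ref{lem:shift} gives the result for words, and transparency gives it for traces.
\end{proof}

\begin{remark}\label{rem:det}
In these automata, distinct edges with the same source and action have disjoint guards. They are thus deterministic in the usual sense of~\cite{AD94}, though not in the stronger sense of~\cite{ALM20} adopted here.
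\end{remark}

\subsection{Robust Problems, Finite Runs and Bounded Time}

The previous proof relies on deadlocks and on large parameter values. Neither is needed once the parameter may occur on both sides of a comparison.

\begin{theorem}\label{thm:robust}
Consider PTA with one parameter and two clocks, only one of which is parametric. The following hold for words and for traces.
\begin{enumerate}
\item The finite-run preservation problems are $\Sigma^0_1$-complete in all three settings.
\item The robust preservation problems are $\Sigma^0_2$-complete.
\item The preservation problems are $\Sigma^0_1$-complete when the parameter ranges over the rationals in $[0,1]$.
\end{enumerate}
Items 2 and 3 hold for maximal runs and for finite runs, even when every run lasts less than $4$ time units.
\end{theorem}

\begin{proof}
Fix a proper language $R$ and a complete deterministic finite automaton for it over $\B$. We define two PTA at once, by taking $(\tau,\theta)=(1,p)$ or $(\tau,\theta)=(p,1)$. In the second case we only consider $p\in[0,1]$. Replace each transition labelled $(b_S,b_T)$ by the following parallel edges.
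\begin{center}
\begin{tabular}{lll}
\toprule
edge & guard & reset\\
\midrule
wait & $x=y=0$ & \\
start (if $b_S=1$) & $x=y=2$ & $y$\\
count & $y=\tau\wedge 2\le x<\theta+2$ & $y$\\
catch (if $b_T=0$) & $y=\tau\wedge \theta+2\le x<\theta+3$ & $y$\\
keep & $y=0\wedge x\ge\theta+2$ & \\
\bottomrule
\end{tabular}
\end{center}
From each accepting state, add two edges labelled $\f$ to a new location. One has guard $y=0\wedge x\ge2$. The other tests that $p=0$: its guard is $x=0\wedge x=p$ in the first case, and $y=0\wedge y=p$ in the second. Call the result $\A_{\tau,\theta}$. It is transparent, and its only parametric clock is $x$ in the first case and $y$ in the second. Clearly $\Fin_0=\B^*\cup R\f$. We take $0$ as the reference valuation.

Let $p>0$, so that $0<\tau\le1$ and $\theta>0$. Let $n=\lceil\theta/\tau\rceil$, so that $(n-1)\tau<\theta\le n\tau<\theta+1$. After reading positions $0,\dots,j$ of a word $w$, we have $y=0$, and $x$ is $0$ or lies in $[2,\theta+3)$. More precisely:
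\begin{itemize}
\item the value $0$ is reachable;
\item the reachable values in $[2,\theta+2)$ are the numbers $2+(j-s)\tau$ with $s\in S(w)$ and $0\le j-s<n$;
\item some value in $[\theta+2,\theta+3)$ is reachable if and only if there is $s\in S(w)$ with $s+n\le j$ and $s+n\notin T(w)$.
\end{itemize}
Indeed, from $x=0$ one can only wait or start, since $\tau\le1$. A run that starts at position $s$ must count at positions $s+1,\dots,s+n-1$. At position $s+n$ it can only use a catch edge, which exists exactly when $s+n\notin T(w)$. From then on a keep edge is always available.

For $w\in R$, it follows that $w\f\in\Fin_p$ if and only if some $s\in S(w)$ satisfies $s+n\ge|w|$ or $s+n\notin T(w)$. This means that $n$ does not fit $w$. Hence
\begin{equation}\label{eq:B}
\Fin_p=\Fin_0\quad\Longleftrightarrow\quad\lceil\theta/\tau\rceil\in Z(R)\qquad(p>0).
\end{equation}

For $\A_{1,p}$ the condition is $\lceil p\rceil\in Z(R)$, and all delays are integers. This proves item~1. For $\A_{p,1}$ the condition is $\lceil1/p\rceil\in Z(R)$. It holds for some $p\in(0,1]$ if and only if $Z(R)\neq\emptyset$. It holds for all sufficiently small $p>0$ if and only if $Z(R)$ is cofinite. With Lemma~\ref{lem:shift}, this proves items 2 and 3 for finite runs.

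Adding escapes gives the results for maximal runs. Since $y=0$ in every reachable configuration, the escapes may be guarded by $y=0$. In $\A_{p,1}$ the clock $x$ is never reset and stays below $4$, which gives the time bound.
\end{proof}

\subsection{Undecidability for Deterministic PTA}

Two clocks also suffice under the strong determinism of~\cite{ALM20}, if more parameters are allowed. We reduce from Hilbert's tenth problem, which was also used for opacity of PTA in~\cite{AAL24}. The idea of obtaining squares from least common multiples of consecutive integers goes back to Robinson~\cite{Rob49}.

\begin{theorem}\label{thm:det}
The language- and trace-preservation problems are $\Sigma^0_1$-complete for deterministic PTA with two clocks and a fixed, sufficiently large number of parameters. This holds in all three settings, for maximal runs and for finite runs.
\end{theorem}

\begin{proof}
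All edges will have distinct actions. A \emph{step} is an edge that resets $y$, and whose guard concerns only $y$ and is satisfiable for all parameter values. A \emph{test} is a branch entered from the initial location under the guard $y=0$. It consists of a chain of steps, some of which are self-loops, followed by a last edge with guard $y=0\wedge x\bowtie r+c$, where $r$ is a parameter. The clock $x$ is never reset, so it holds the total duration of the steps.

A test \emph{passes} under a valuation if its last edge can never be taken. Every path avoiding last edges is executable under every valuation. Hence, if all tests pass under $v$, then $\Fin_{v'}=\Fin_v$ exactly when all tests pass under $v'$. Tests express the following conditions.
\begin{itemize}
\item \emph{$r\in\N$} (needed only for rational parameters). Take a step $0<y<1$, a loop $y=1$, and check $x=r$.
\item \emph{$r=r_1+\dots+r_k+c$.} Take the steps $y=r_1,\dots,y=r_k$ in two tests, one checking $x<r-c$ and the other $x>r-c$.
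\item \emph{$a$ divides $r$}, for integer values, where $a$ is $r'+2$ or $r'+3$. Take a step $1\le y\le a-1$, a loop $y=a$, and check $x=r$.
\item \emph{$r=a(a+1)$}, where $a=r'+2$. Require that $a$ and $a+1$ divide $r$. Require $r\ne0$, by a test with no steps that checks $x=r$. Add a test that takes $y=a$ at least once, then $y=a+1$ at least once, and checks $x=r$.
\end{itemize}
In the last item, the first requirements give $r=ma(a+1)$ with $m\ge1$. Such a number has the form $ia+j(a+1)$ with $i,j\ge1$ exactly when $m\ge2$. Indeed, any such representation has $a\mid j$ and $(a+1)\mid i$, and for $m\geq2$ we may take $i=a+1$ and $j=(m-1)a$. So the last test passes exactly when $m=1$.

Since $(r'+2)(r'+3)=r'^2+5r'+6$, we can express squaring, and therefore multiplication. Thus every polynomial equation over $\N$ translates into tests, with auxiliary parameters that are uniquely determined by its unknowns.

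By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat70}, there is an integer polynomial $Q$ such that $\{e\in\N:\exists\bar z\in\N^k,\ Q(e,\bar z)=0\}$ is $\Sigma^0_1$-complete. Given $e$, translate
\[ (z_0+z_1+\dots+z_k)\cdot\bigl((z_0-1)^2+Q(e,z_1,\dots,z_k)^2\bigr)=0. \]
The number of parameters does not depend on $e$. Take as reference the valuation given by the zero solution. Another solution exists if and only if $Q(e,\cdot)$ has a root in $\N^k$. This settles finite runs, and adding escapes settles maximal runs.
\end{proof}

\section{Results for Subclasses of PTA}\label{sec:sub}

By Lemma~\ref{lem:basic}, it suffices to prove the decidability results of this section for words.

\subsection{1-Clock PTA}

The next theorem removes the determinism assumption from the one-clock result of~\cite{ALM20}. As there, the clock may be compared with arbitrary integer linear terms in the parameters.

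\begin{theorem}\label{thm:oneclock}
For PTA with one clock and any number of parameters, the set of preserving valuations is computable, and all the preservation problems are decidable.
\end{theorem}
\begin{proof}
Let $\Theta$ consist of $0$ and all terms on the right-hand sides of atoms. The \emph{type} of a valuation is the total preorder it induces on $\Theta$ in dense time, and on $\Theta\cup(\Theta+1)$ in discrete time. There are finitely many types, and each is defined by a system of linear equations and inequalities.

The nonnegative values of the terms of $\Theta$ cut $[0,\infty)$ into points and open intervals. In discrete time, we keep only the pieces containing an integer; the type determines which these are. Constraints are constant on each piece. A delay can lead from any point of a piece to that piece or to any later one, and a reset leads to $\{0\}$. Pairs of a location and a piece therefore form a finite bisimulation quotient that depends only on the type.

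So the preserving valuations form a union of types. We compute it by applying Lemma~\ref{lem:basic} to one valuation of each nonempty type. We can then decide whether it contains a point other than $v$.

Finally, robust preservation holds exactly when some preserving type contains a point $v'\ne v$ and has $v$ in its closure. In that case the whole segment $(v,v']$ lies in this type. Conversely, every segment starting at $v$ has an initial part that, apart from $v$, lies in one type.
\end{proof}

\subsection{Undecidability for 2-Parameter L-PTA and U-PTA}

The language itself can force a relation between two parameters. This idea is used in~\cite{ALM20} to make a lower-bound and an upper-bound parameter equal. We use it to force $p+q=1$ for two parameters of the same kind.

\begin{theorem}\label{thm:twopar}
For U-PTA with three clocks and two rational parameters, the language- and trace-preservation problems are $\Sigma^0_1$-complete, and their robust versions are $\Sigma^0_2$-complete. This holds for maximal runs and for finite runs. The same holds for L-PTA.
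\end{theorem}
\begin{proof}
Start from $\A_{p,1}$, without escapes. For $p\in[0,1]$, its reachable configurations satisfy $y=0$ and $0\le x<4$. Its only parametric atom is $y=p$. Add a clock $z$ and a parameter $q$, and replace $y=p$ everywhere by $z=5$.

Split each state of the underlying finite automaton into a chain of five locations. Incoming edges enter the first, and outgoing edges leave the last. The four edges of the chain carry a fresh action and are, in order,
\[
(y\le p;\ z:=0),\qquad (y=1\wedge z\le q),\qquad (x=5;\ x:=0),\qquad (y=5;\ y:=0).
\]
For an L-PTA, use $y\ge p$ and $z\ge q$ instead.

Suppose $p+q=1$, and enter the chain with $x=x_0\in[0,4)$ and $y=0$. The first two guards force the first edge to be taken exactly $p$ time units after entry. The other three are taken at times $1$, $5-x_0$ and $5$. The chain can thus always be completed, and it ends with $(x,y,z)=(x_0,0,5-p)$. From there, $z=5$ holds exactly when $y=p$. Consequently $\Fin_{(p,1-p)}=\Fin_{(0,1)}$ in the new automaton if and only if $\Fin_p=\Fin_0$ in $\A_{p,1}$.

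Now add a new initial location, linked to the beginning of the former initial chain by an edge with guard $y=0$. Attach to it two branches of two edges each. All these edges have fresh actions.
\begin{itemize}
\item In the U-PTA, both branches begin with $(y\le p;\ z:=0)$. They end with the guards $y\ge1\wedge z\le q$ and $y>1\wedge z\le q$. They can be completed exactly when $p+q\ge1$ and $p+q>1$, respectively.
\item In the L-PTA, both begin with $(y\ge p;\ z:=0)$. They end with $y\le1\wedge z\ge q$ and $y<1\wedge z\ge q$. They can be completed exactly when $p+q\le1$ and $p+q<1$, respectively.
\end{itemize}
Take $(0,1)$ as the reference valuation. These branches force every preserving valuation to satisfy $p+q=1$. By \eqref{eq:B}, the other preserving valuations for finite runs are the pairs $(p,1-p)$ with $0<p\le1$ and $\lceil1/p\rceil\in Z(R)$. The automaton is transparent, so we conclude as in Theorem~\ref{thm:robust}.
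\end{proof}

\subsection{A Decidability Result for L-PTA and U-PTA with One Rational Parameter}\label{ss:onepar}

\emph{Cost monadic logic} extends monadic second-order logic (MSO) on finite words with atoms $|Y|\le N$. Here $Y$ is a set variable, $N$ is a single distinguished integer variable, and these atoms must occur positively. A sentence defines the function mapping a word to the least $N$ for which the sentence holds, or to $\infty$ if there is none.

\begin{theorem}[Colcombet~\cite{Col13}]\label{thm:cost}
Given sentences defining functions $g$ and $g'$ on finite words, it is decidable whether $g'$ is bounded on every set of words on which $g$ is bounded.
\end{theorem}

We use two consequences, for a definable function $g$ and a regular language $R$. First, we can decide whether \emph{$g$ is bounded on $R$}: apply the theorem to the zero function and to the function equal to $g$ on $R$ and to $0$ elsewhere. Second, we can decide whether \emph{$g=\infty$ everywhere on $R$}: apply it to $g$ and to the function equal to $\infty$ on $R$ and to $0$ elsewhere.

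\begin{theorem}\label{thm:onepar}
For L-PTA and U-PTA with one rational parameter and any number of clocks, the robust language- and trace-preservation problems are decidable, for maximal runs and for finite runs. The non-robust finite-run problems are decidable as well.
\end{theorem}

After rescaling time, we may assume that the reference value $v$ is an integer. Fix a direction $\sigma\in\{1,-1\}$, with $\sigma=1$ if $v=0$. Let $F_\eps$ be one of the two families $\Fin_{v+\sigma\eps}$ and $\Dead_{v+\sigma\eps}$. The theorem will follow from the next lemma.

\begin{lemma}\label{lem:germ}
Given a regular language $R$, it is decidable whether $F_\eps=R$ for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
We associate with each word a cost that determines, up to fixed bounds, the values of $\eps$ for which the word is in $F_\eps$. Words are preceded by a marker at position $0$, so that the $i$-th action is at position $i$.

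\smallskip\noindent\emph{Step 1: difference constraints.}
Consider a path with $m$ edges, taken at times $0=t_0\le t_1\le\dots\le t_m$. Every clock value is a difference of two of these times. The ordering of the times, the guards and the invariants therefore form a system of constraints
\[ t_i-t_j\prec c+k\eps,\qquad {\prec}\in\{<,\le\},\quad c\in\mathbb Z,\quad k\in\{-1,0,1\}. \]
Call those with $k\ne0$ \emph{marked}. Since the automaton is an L-PTA or a U-PTA, either all marked constraints have $k=1$ (the \emph{relaxing} case), or all have $k=-1$ (the \emph{tightening} case). The case does not depend on the path.

For $\Dead$, the last configuration must also be a deadlock. Eliminate the delay from the condition that an edge can be taken, and negate. This expresses being a deadlock in a given location as a finite disjunction of conjunctions of constraints $x-x'\prec c+k\eps$, with $x,x'\in X\cup\{0\}$ and $c,k\in\mathbb Z$. Choosing a disjunct adds finitely many \emph{final} constraints on the times $t_i$. These are unmarked, and their coefficients $k$ may have either sign. Fix an integer $H\ge1$ bounding the sum of the $|k|$ in every disjunct. For $\Fin$ there are no final constraints, and we take $H=1$. From now on, $0<\eps<1/H$.

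Let the integer $M$ bound $|c|+|k|$ in all constraints. Shortening a delay larger than $M+1$ to $M+1$ affects no constraint, because every difference spanning it keeps its sign and remains larger than $M$ in absolute value. So we may assume that all delays are at most $M+1$.

\smallskip\noindent\emph{Step 2: fractional parts.}
A \emph{scheme} for a word consists of a path labelled by it, a disjunct if needed, and integers $\delta_1,\dots,\delta_m\in\{0,\dots,M+1\}$. Put $n_i=\delta_1+\dots+\delta_i$. We look for times $t_i=n_i+\varphi_i$, with $\varphi_0=0$, satisfying the \emph{frame} constraints
\[ \varphi_0-\varphi_i\le0,\qquad\varphi_i-\varphi_0<1\qquad(1\le i\le m). \]
A word is in $F_\eps$ if and only if one of its schemes has a solution.

Each constraint of Step~1 becomes $\varphi_i-\varphi_j\prec c'+k\eps$, with $c'=c-n_i+n_j$. We have $|\varphi_i-\varphi_j|<1$ and $|k\eps|<1$. If $c'\ge2$, or if $c'=1$ and $k\ge0$, the constraint follows from the frame, and we delete it. If $c'\le-2$, or if $c'=-1$ and $k\le0$, it is unsatisfiable, and we discard the scheme. Each remaining constraint outside the frame satisfies
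\begin{equation}\label{eq:clean}
c'=0,\qquad\text{or}\qquad c'=1\text{ and }k<0,\qquad\text{or}\qquad c'=-1\text{ and }k>0.
\end{equation}

Represent each remaining constraint, including those of the frame, by an arc $j\to i$ of \emph{weight} $c'$. In particular, the frame gives arcs $i\to0$ of weight $0$ and arcs $0\to i$ of weight $1$. For a simple cycle $\gamma$, let $c(\gamma)$ be its total weight, $k(\gamma)$ the sum of its coefficients $k$, and $\mk(\gamma)$ its number of marked arcs. Then $k(\gamma)$ is within $H$ of $\mk(\gamma)$ in the relaxing case, and within $H$ of $-\mk(\gamma)$ in the tightening case.

By the standard criterion for difference constraints, the scheme has a solution if and only if every simple cycle satisfies
\begin{equation}\label{eq:cycle}
c(\gamma)+k(\gamma)\eps\ge0,\quad\text{strictly if $\gamma$ contains a strict constraint.}
\end{equation}
For cycles of weight $0$, this condition does not depend on $\eps$. Call a scheme \emph{sound} if it is not discarded and its simple cycles of weight $0$ satisfy \eqref{eq:cycle}. Only sound schemes can have solutions.

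\smallskip\noindent\emph{Step 3: definability.}
A scheme is a labelling of the positions by a finite alphabet, so MSO can quantify over schemes. Attach each arc to the position where its constraint is checked, and the two frame arcs for $\varphi_i$ to position $i$. Each position carries boundedly many arcs, so MSO can quantify over sets of arcs. The endpoints of an arc are definable from the positions of the last resets. Comparing $c'$ with $-1$, $0$ and $1$ only requires summing the $\delta_i$ over an interval up to a fixed threshold. Thus the graph, its simple paths and its simple cycles are MSO-definable.

By \eqref{eq:clean}, in the relaxing case every arc of weight $1$ is a frame arc or a final arc with $k<0$. All frame arcs of weight $1$ leave vertex $0$, so a simple cycle has at most $H+1$ arcs of weight $1$. In the tightening case, every arc of weight $-1$ is a final arc with $k>0$, so there are at most $H$ of them. In both cases the signs of $c(\gamma)$ and $k(\gamma)$ can be found by counting arcs up to a fixed threshold. These signs, and soundness, are therefore MSO-definable.

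Below we count marked arcs. Cost monadic logic can count the positions carrying them instead. This changes the costs by at most a constant factor, which affects neither boundedness nor finiteness.

\smallskip\noindent\emph{Step 4: the relaxing case.}
For a sound scheme, let $G$ be the minimum of $\mk(\gamma)$ over its simple cycles of negative weight, or $\infty$ if there are none. If the scheme has a solution, each such cycle satisfies $\mk(\gamma)+H\ge k(\gamma)\ge1/\eps$. Hence $G\ge1/\eps-H$.

Conversely, suppose $G>3(1/\eps+H)$. Cycles of positive weight satisfy \eqref{eq:cycle} because $k(\gamma)\ge-H$. Let $\gamma$ be a simple cycle of weight $-b<0$. Traverse it, starting at vertex $0$ if it contains that vertex. Cut it when the accumulated weight first reaches $-2,-4,\dots$. Since weights lie in $\{-1,0,1\}$, this gives $\lfloor b/2\rfloor$ arc-disjoint segments of weight $-2$. None has vertex $0$ in its interior.

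Each segment is already a simple cycle, or can be closed into one through vertex $0$ using frame arcs of total weight at most $1$. The resulting cycle has negative weight, so the segment contains at least $G$ marked arcs. As $\gamma$ itself also has at least $G$ marked arcs,
\[ \mk(\gamma)\ge G\cdot\max(1,\lfloor b/2\rfloor)\ge Gb/3. \]
Therefore $k(\gamma)\ge Gb/3-H>b/\eps$, and \eqref{eq:cycle} holds. So the scheme has a solution.

Let $g(w)$ be the maximum of $G$ over the sound schemes for $w$, or $0$ if there are none. It is defined by the sentence ``every sound scheme has a simple cycle of negative weight with at most $N$ marked arcs''. We have shown that
\[
w\in F_\eps\ \Rightarrow\ g(w)\ge1/\eps-H,\qquad\qquad g(w)>3(1/\eps+H)\ \Rightarrow\ w\in F_\eps.
\]
Hence $F_\eps=R$ for all small $\eps$ if and only if $g=\infty$ everywhere on $R$ and $g$ is bounded outside $R$. Both conditions are decidable.

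\smallskip\noindent\emph{Step 5: the tightening case.}
Here $k(\gamma)\le H$, so a simple cycle of negative weight violates \eqref{eq:cycle}. Call a scheme \emph{admissible} if it is sound and has no such cycle. For an admissible scheme, let $G$ be the largest number of marked arcs on a simple path all of whose arcs have weight $0$.

If the scheme has a solution, summing the constraints along a path attaining $G$ gives $-1<(H-G)\eps$. Hence $G<1/\eps+H$.

Conversely, let $\gamma$ be a simple cycle of weight $b\ge1$. It has at most $H$ arcs of weight $-1$, and so at most $b+2H\le b(2H+1)$ arcs of nonzero weight. Removing these leaves at most as many simple paths, all of whose arcs have weight $0$. Thus $\mk(\gamma)\le b(2H+1)(G+1)$, and
\[ k(\gamma)\ge-\mk(\gamma)-H\ge-b(2H+1)(G+2). \]
So the scheme has a solution whenever $(2H+1)(G+2)\eps<1$.

Let $g(w)$ be the minimum of $G$ over the admissible schemes for $w$, or $\infty$ if there are none. It is defined by the sentence ``in some admissible scheme, every simple path of weight-$0$ arcs has at most $N$ marked arcs''. We have shown that
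\[
w\in F_\eps\ \Rightarrow\ g(w)<1/\eps+H,\qquad\qquad (2H+1)(g(w)+2)\eps<1\ \Rightarrow\ w\in F_\eps.
\]
Hence $F_\eps=R$ for all small $\eps$ if and only if $g$ is bounded on $R$ and $g=\infty$ everywhere outside $R$. Again both conditions are decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onepar}]
By Lemma~\ref{lem:basic}, robust preservation holds if and only if, for one of the directions $\sigma$ and all small $\eps>0$, we have $\Fin_{v+\sigma\eps}=\Fin_v$ and $\Dead_{v+\sigma\eps}=\Dead_v$. For finite runs only the first equality is required. The right-hand sides are effectively regular, so Lemma~\ref{lem:germ} applies.

Finally, $\Fin_p$ is monotone in $p$. If $\Fin_{v'}=\Fin_v$, the same equality holds between $v$ and $v'$. So the finite-run problem coincides with its robust version.
\end{proof}

\subsection{A Decidability Result for L-PTA and U-PTA with Integer Parameters}

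\begin{theorem}\label{thm:integer}
For L-PTA and U-PTA with any number of clocks and integer parameters, the finite-run language- and trace-preservation problems are decidable, over dense and discrete time. The set of preserving valuations is computable.
\end{theorem}

\begin{proof}
Let $R=\Fin_v$. The preserving valuations form the intersection of
\[ \{v':R\subseteq\Fin_{v'}\}\qquad\text{and}\qquad\{v':\Fin_{v'}\subseteq R\}. \]
By monotonicity, one of these sets is upward closed and the other is the complement of an upward-closed set. It suffices to compute the minimal elements of the two upward-closed sets.

Valk and Jantzen~\cite{VJ85} showed that the minimal elements of an upward-closed $W\subseteq\N^P$ are computable if one can decide, for each $u\in(\N\cup\{\infty\})^P$, whether some element of $W$ is below $u$. Given $u$, substitute its finite coordinates in the automaton, and replace all other parameters by a single parameter $n$. Let $F_n$ be the resulting finite-run language. We must decide whether there exists $n$ such that
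\begin{itemize}
\item $R\subseteq F_n$, and whether there exists $n$ such that $F_n\not\subseteq R$, for a U-PTA;
\item $F_n\subseteq R$, and whether there exists $n$ such that $R\not\subseteq F_n$, for an L-PTA.
\end{itemize}

Let $M$ bound the absolute values of the constants. Use schemes as in Section~\ref{ss:onepar}, now with $\delta_i\in\{0,\dots,M+2\}$. Call a scheme \emph{feasible} if some timing with these integer parts satisfies the ordering constraints and all non-parametric atoms along the path. Feasibility is MSO-definable. In dense time it is soundness in the absence of marked and final constraints. In discrete time all $\varphi_i$ are $0$, and each constraint is checked directly. Every run gives a feasible scheme after its delays are capped at $M+2$.

Consider a parametric atom checked at position $i$, whose clock was last reset at position $j$. (Take $j=0$ if it was never reset, and $j=i$ for the constant $0$.) Its \emph{span} $s$ is the number of positions in $(j,i]$ with $\delta>0$. In any timing of the scheme, the value of the clock lies strictly between $s-1$ and $(M+2)s+1$.

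\smallskip\noindent\emph{U-PTA.}
Let $g(w)$ be the least $N$ such that, in some feasible scheme for $w$, all spans are at most $N$. This function is definable. Capping delays preserves upper bounds on clocks, so
\[
w\in F_n\ \Rightarrow\ g(w)\le n+M+1,\qquad\qquad (M+2)g(w)+1+M\le n\ \Rightarrow\ w\in F_n.
\]
Thus $R\subseteq F_n$ for some $n$ if and only if $g$ is bounded on $R$. Also, $F_n\not\subseteq R$ for some $n$ if and only if $g$ is finite somewhere outside $R$.

\smallskip\noindent\emph{L-PTA.}
A position with $\delta=M+2$ has a delay larger than $M+1$. This delay can be lengthened at will without violating any constraint. Redefine the span of an atom to be $\infty$ if $(j,i]$ contains such a position. Let $g(w)$ be the least $N$ such that every feasible scheme for $w$ has an atom of span at most $N$. This function is definable.

If $w\in F_n$, cap the delays of a run. An atom of finite span covers no shortened delay, so its clock value is still at least $n-M$. Conversely, if all spans in a feasible scheme are at least $n+M+2$, lengthening the long delays satisfies all parametric atoms. Hence
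\[
w\in F_n\ \Rightarrow\ g(w)\ge\frac{n-M-1}{M+2},\qquad\qquad g(w)\ge n+M+2\ \Rightarrow\ w\in F_n.
\]
Thus $F_n\subseteq R$ for some $n$ if and only if $g$ is bounded outside $R$. Also, $R\not\subseteq F_n$ for some $n$ if and only if $g$ is finite somewhere on $R$.

All four conditions are decidable by Theorem~\ref{thm:cost}. The preserving valuations are then described by a Presburger formula, and we can test whether there is one other than $v$.
\end{proof}

\section{Conclusion and Perspectives}\label{sec:concl}

For language and trace preservation, and for their robust versions, the border of decidability lies between one and two clocks. One parameter and one parametric clock already suffice for undecidability. Table~\ref{tab} collects the results, each of which holds for words and for traces. It also shows that the use of deadlocks in Theorem~\ref{thm:main} is unavoidable: the finite-run problems for that class are decidable.

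\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Class & Maximal runs & Finite runs & Robust (both)\\
\midrule
PTA, 1 clock & decidable (\ref{thm:oneclock}) & decidable (\ref{thm:oneclock}) & decidable (\ref{thm:oneclock})\\
PTA, 2 clocks, 1 parameter & $\Sigma^0_1$ (\ref{thm:main}) & $\Sigma^0_1$ (\ref{thm:robust}) & $\Sigma^0_2$ (\ref{thm:robust})\\
L- or U-PTA, integer parameters & $\Sigma^0_1$ (\ref{thm:main}) & decidable (\ref{thm:integer}) & not applicable\\
L- or U-PTA, 1 rational parameter & $\Sigma^0_1$ (\ref{thm:main}) & decidable (\ref{thm:onepar}) & decidable (\ref{thm:onepar})\\
L- or U-PTA, $\ge2$ rational parameters & $\Sigma^0_1$ (\ref{thm:twopar}) & $\Sigma^0_1$ (\ref{thm:twopar}) & $\Sigma^0_2$ (\ref{thm:twopar})\\
\bottomrule
\end{tabular}
\caption{Status of the preservation problems, with theorem numbers. An entry $\Sigma^0_i$ means $\Sigma^0_i$-complete.}\label{tab}
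\end{table}

\paragraph{Future Works.}
Our one-parameter automata have parallel edges with the same action (see Remark~\ref{rem:det}), while Theorem~\ref{thm:det} uses many parameters. We have not settled the case of PTA that are deterministic in the strong sense and have a single parameter or a single parametric clock. We also do not know whether two clocks suffice for the robust and finite-run statements of Theorem~\ref{thm:twopar}. Finally, the procedures of Theorems~\ref{thm:onepar} and~\ref{thm:integer} go through cost monadic logic, and the exact complexity of these problems remains to be determined.

\begin{thebibliography}{99}\small
\bibitem{AKY10} P.~A. Abdulla, P.~Kr\v{c}\'al, W.~Yi. Sampled semantics of timed automata. \emph{Logical Methods in Computer Science} 6(3), 2010.
\bibitem{ABHT20} S.~Almagor, U.~Boker, P.~Hofman, P.~Totzke. Parametrized universality problems for one-counter nets. \emph{CONCUR}, 2020.
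\bibitem{AD94} R.~Alur, D.~L. Dill. A theory of timed automata. \emph{Theoretical Computer Science} 126(2), 1994.
\bibitem{AHV93} R.~Alur, T.~A. Henzinger, M.~Y. Vardi. Parametric real-time reasoning. \emph{STOC}, 1993.
\bibitem{AAL24} \'E.~Andr\'e, J.~Arcile, E.~Lefaucheux. Execution-time opacity problems in one-clock parametric timed automata. \emph{FSTTCS}, 2024.
\bibitem{ACEF09} \'E.~Andr\'e, T.~Chatain, E.~Encrenaz, L.~Fribourg. An inverse method for parametric timed automata. \emph{International Journal of Foundations of Computer Science} 20(5), 2009.
\bibitem{AL17} \'E.~Andr\'e, D.~Lime. Liveness in L/U-parametric timed automata. \emph{ACSD}, 2017.
\bibitem{ALM20} \'E.~Andr\'e, D.~Lime, N.~Markey. Language preservation problems in parametric timed automata. \emph{Logical Methods in Computer Science} 16(1:5), 2020. arXiv:1807.07091.
\bibitem{AL18} \'E.~Andr\'e, S.-W. Lin. The language preservation problem is undecidable for parametric event-recording automata. \emph{Information Processing Letters} 136, 2018.
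\bibitem{BBLS15} N.~Bene\v{s}, P.~Bezd\v{e}k, K.~G. Larsen, J.~Srba. Language emptiness of continuous-time parametric timed automata. \emph{ICALP}, 2015.
\bibitem{BlT09} L.~Bozzelli, S.~La Torre. Decision problems for lower/upper bound parametric timed automata. \emph{Formal Methods in System Design} 35(2), 2009.
\bibitem{BR07} V.~Bruy\`ere, J.-F. Raskin. Real-time model-checking: parameters everywhere. \emph{Logical Methods in Computer Science} 3(1:7), 2007.
\bibitem{BO17} D.~Bundala, J.~Ouaknine. On parametric timed automata and one-counter machines. \emph{Information and Computation} 253, 2017.
\bibitem{Col13} T.~Colcombet. Regular cost functions, Part I: logic and algebra over words. \emph{Logical Methods in Computer Science} 9(3:3), 2013.
\bibitem{GH21} S.~G\"oller, M.~Hilaire. Reachability in two-parametric timed automata with one parameter is EXPSPACE-complete. \emph{STACS}, 2021.
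\bibitem{HRSV02} T.~Hune, J.~Romijn, M.~Stoelinga, F.~Vaandrager. Linear parametric model checking of timed automata. \emph{Journal of Logic and Algebraic Programming} 52--53, 2002.
\bibitem{Mat70} Yu.~V. Matiyasevich. Enumerable sets are Diophantine. \emph{Doklady Akademii Nauk SSSR} 191, 1970.
\bibitem{MS72} A.~R. Meyer, L.~J. Stockmeyer. The equivalence problem for regular expressions with squaring requires exponential space. \emph{Symposium on Switching and Automata Theory}, 1972.
\bibitem{Qua14} K.~Quaas. MTL-model checking of one-clock parametric timed automata is undecidable. arXiv:1404.0087, 2014.
\bibitem{Rob49} J.~Robinson. Definability and decision problems in arithmetic. \emph{Journal of Symbolic Logic} 14(2), 1949.
\bibitem{San11} O.~Sankur. Untimed language preservation in timed systems. \emph{MFCS}, 2011.
\bibitem{TW26} H.~Tan, X.~Wang. Discrete-time reachability in parametric timed automata is undecidable with two clocks and two parameters. arXiv:2612.39773, 2026.
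\bibitem{VJ85} R.~Valk, M.~Jantzen. The residue of vector sets with applications to decidability problems in Petri nets. \emph{Acta Informatica} 21, 1985.
\end{thebibliography}

\end{document}
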